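\documentclass[aps,prd,12pt,notitlepage]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}

\begin{document}
\title{Causal supersymmetric extensions of K field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which scalar field theories $L(\phi,X)$ with a non-standard kinetic term (K field theories) in 1+1 and 2+1 dimensions have an $N=1$ supersymmetric extension whose fermion obeys a first order equation and has positive norm in every background and every Lorentz frame. We consider hyperbolic theories with a smooth kink equation, and extensions with a supersymmetric vacuum. The necessary and sufficient condition is $2L_X(XL_X-L)\ge W'^2$, where $W$ is the Bogomolny function of the bosonic theory. This inequality follows from the absence of superluminal scalar waves, so every causal theory of this class has a causal supersymmetric extension. If it fails, no choice of extension helps, because the bosonic theory fixes both the superpotential and the linearized fermion equation. For causal theories we show that no additional degrees of freedom arise at any order in the fermion. We also give the complete action in closed form away from BPS configurations, and we derive the central charge from the supercurrent.
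\end{abstract}

\maketitle

\section{Introduction}

Scalar field theories whose Lagrangian $L(\phi,X)$ is a non-linear function of $X=\frac12\pa_\mu\phi\pa^\mu\phi$ are called K field theories. They are used in cosmology \cite{kinfl}, and they support kinks and domain walls \cite{babichev,firstorder}. It is well understood when such a theory is classically acceptable. Small waves obey a hyperbolic equation with the correct overall sign if $L_X>0$ and $L_X+2XL_{XX}>0$. They stay within the light cone if, in addition, $L_{XX}\ge0$ \cite{adams}.

Supersymmetric K field models in two and three dimensions were constructed by Bazeia, Menezes and Petrov \cite{bmp}. Adam, Queiruga and Sanchez-Guillen \cite{aqs} then gave an extension of every theory $L=f(X)-V(\phi)$. It reproduces the scalar field equation, but not the bosonic Lagrangian. Its fermion equation is of second order, its algebra has no central charge, and its energy is not positive \cite{aqsw1,queiruga}. Together with Wereszczynski, the same authors later found extensions of polynomial Lagrangians with the correct bosonic sector \cite{aqsw1}. They proved that the kinks are BPS solutions, and they obtained the central charge under the assumption that the unbroken supercharge vanishes on the kink \cite{aqsw2}. The propagation of the fermion was not analysed in these two papers. Queiruga \cite{queiruga} showed that the auxiliary field remains non-dynamical in the presence of fermions, and that a scalar Lagrangian in three dimensions has infinitely many formal extensions, labelled by an arbitrary superpotential.

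The existence of supersymmetric actions is therefore known, and the remaining question is whether any of them has an acceptable fermion. This is not automatic. In four dimensions, the supersymmetric ghost condensate has a fermionic gradient term of unusual sign, which the authors of \cite{klo} could not change by adding further terms. Derivative couplings between scalars and fermions may also introduce additional ghost degrees of freedom \cite{ksy}.

In this paper we answer the question in 1+1 and 2+1 dimensions, for the theories defined in Section 3.A and the extensions defined in Section 3.B. Let $W(\phi)$ be the function whose differences give the kink energies of the bosonic theory. Our main result is the following.

{\em An extension whose fermion has positive norm in all backgrounds and all Lorentz frames exists if and only if}
\be \label{main}
2L_X\,(XL_X-L)\ \ge\ W'(\phi)^2
\ee
{\em for all admissible $\phi$ and $X$. This inequality holds whenever $L_{XX}\ge0$. In that case there is an off-shell supersymmetric action whose bosonic sector is exactly $L$, and whose full non-linear field equations are causal and require the same initial data as the standard theory.}

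Several ingredients are taken from earlier work. For polynomial $L$, our superspace action is the one of \cite{aqsw1,aqsw2}. That the kinetic term of a goldstino is governed by the energy-momentum tensor is familiar from supersymmetric fluids \cite{ls,hko} and from inflation \cite{krt,dgs}. For $L$ linear in $X$ and a freely chosen $W$, the inequality (\ref{main}) corresponds to the causality bound found in \cite{bcd} for constrained superfields in four dimensions. The change of variables in Section 4 follows the relation between linear and non-linear realizations due to Ivanov and Kapustnikov \cite{ik}. To our knowledge, the new results are that regularity fixes $W$ in every extension, that (\ref{main}) is then necessary and sufficient, also on vacua and kinks where the goldstino description fails, and that it follows from bosonic causality. The closed form (\ref{closed}) of the action also appears to be new.

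Section 2 contains our conventions and illustrates the method for the standard kink. In Section 3.A we define the bosonic theories. We prove the necessity of (\ref{main}) in Section 3.B and its sufficiency in Section 3.C, and we discuss examples in Section 3.D. Section 4 treats all orders in the fermion, Section 5 the central charge, and Section 6 is a summary.

\section{Two forms of the standard kink action}

\subsection{Notation and conventions}

We use $\eta_{\mu\nu}={\rm diag}(+,-,-)$ and $\ve^{012}=\ve_{012}=1$. The indices $\mu,\nu$ and $a,b,\ldots$ run over $0,1,2$. The case of 1+1 dimensions is obtained by setting $\pa_2=0$ and using only covectors with $k_2=0$. A prime denotes $d/d\phi$. Spinors have two real components, and we write $\psi M\chi=\psi_\alpha M_{\alpha\beta}\chi_\beta$. It is convenient to work with the real matrices
\be
\Gamma^\mu=(1,\sigma_1,\sigma_3),\qquad C=i\sigma_2,\qquad
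\tilde\Gamma^\mu=C^{\rm T}\Gamma^\mu C=(1,-\sigma_1,-\sigma_3),
\ee
which obey
\be \label{gamma}
\det(v^a\Gamma_a)=v^av_a,\qquad \Gamma^aC\Gamma^b=\eta^{ab}C-\ve^{abc}\Gamma_c .
\ee
The scalar superfield and the superderivative are
\be
\Phi=\phi+i\theta\psi+i\theta^1\theta^2F,\qquad
D_\alpha=\frac{\pa}{\pa\theta^\alpha}-i(\Gamma^\mu\theta)_\alpha\pa_\mu .
\ee
The SUSY generator has the opposite relative sign, and a transformation with parameter $\xi$ reads
\be \label{susy}
\delta\phi=i\xi\psi,\qquad \delta\psi=-N\xi,\qquad \delta F=i\xi\Gamma^\mu C\pa_\mu\psi ,
\ee
where
\be \label{N}
N=\Gamma^\mu\pa_\mu\phi-FC,\qquad \Delta\equiv\det N=2X+F^2 .
\ee
The superfields with lowest components $\psi$ and $F$ are
\be \label{Psi}
\begin{split}
\Psi&=-iD\Phi=\psi-N\theta-i\theta^1\theta^2\,\Gamma^\mu C\pa_\mu\psi ,\\
\cF&=F+i\theta\Gamma^\mu C\pa_\mu\psi-i\theta^1\theta^2\,\pa^2\phi ,
\end{split}
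\ee
with $\pa^2=\pa_\mu\pa^\mu$, and they satisfy
\be \label{DPsi}
D_\beta\Psi_\alpha=-(\Gamma^\mu\pa_\mu\Phi-\cF C)_{\alpha\beta}.
\ee
We expand any even superfield as $Y=y+i\theta\chi_Y+i\theta^1\theta^2[Y]$. The space-time integral of $[Y]$ is invariant, and
\be \label{product}
[YZ]=y[Z]+[Y]z-i\chi_YC\chi_Z .
\ee
For $Y=i\Psi_1\Psi_2$ the components are
\be \label{block}
y=i\psi_1\psi_2,\qquad \chi_Y=-N^{\rm T}C\psi,\qquad [Y]=\Delta+i\psi\tilde\Gamma^\mu\pa_\mu\psi .
\ee

\subsection{The standard supersymmetric kink}

The standard Lagrangian is $[\frac i2\Psi_1\Psi_2-W(\Phi)]$. With $w=W'$, the auxiliary field is $F=w$, and its elimination gives
\be
{\cal L}=X-\tfrac12w^2+\tfrac i2\psi\cD\psi,\qquad \cD=\tilde\Gamma^\mu\pa_\mu+w'C .
\ee
Applying $\cD$ to the columns of $N$, we find $\cD N=(\pa^2\phi+ww')\,1$. On a solution of the scalar equation, both columns therefore solve the Dirac equation. For a static field $\phi(x)$, with $x=x^1$,
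\be \label{Nstatic}
N=\begin{pmatrix}0&\phi_x-F\\ \phi_x+F&0\end{pmatrix}.
\ee
On the kink $\phi_x=F$ the second column vanishes, which expresses the unbroken supersymmetry. The first column is the fermionic zero mode.

\subsection{The fermion as a goldstino}

There are as many fermion components as supercharges. Wherever $\Delta\ne0$ we may therefore put $\psi=N\lambda$, and at lowest order $\lambda$ shifts by a constant under supersymmetry. Its kinetic matrices are $M^\mu=N^{\rm T}\tilde\Gamma^\mu N$. In 1+1 dimensions, for instance,
\be
M^0=(\dot\phi^2+\phi_x^2+w^2)\,1+2\dot\phi\phi_x\,\sigma_1+2w\phi_x\,\sigma_3 .
\ee
This matrix consists of the densities of energy, momentum and topological charge. It degenerates at $\Delta=0$, in particular on vacua and kinks, although the action for $\psi$ is regular there. We shall see that both properties hold in general, and that together they determine $M^\mu$.

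\section{The extended models}

\subsection{K field theories with kinks}

Let $L(\phi,X)$ be smooth on an open set $U$ of admissible values. We assume that $\phi$ ranges over an interval and that, for each $\phi$, the admissible $X$ form an interval containing $0$. We define
\be
\cE=\pa_\mu(L_X\pa^\mu\phi)-L_\phi,\qquad
T^{\mu\nu}=L_X\pa^\mu\phi\pa^\nu\phi-\eta^{\mu\nu}L,\qquad
\rho=2XL_X-L .
\ee
The field equation is $\cE=0$, and $\pa_\mu T^{\mu\nu}=\cE\,\pa^\nu\phi$. Kinks obey the once integrated static equation $\rho=0$ \cite{firstorder}.

We make two assumptions. The first is hyperbolicity,
\be \label{hyp}
L_X>0,\qquad \rho_X=L_X+2XL_{XX}>0\qquad\mbox{on } U .
\ee
The second is that the kink equation has a smooth root $\phi_x=u(\phi)$ with at least one zero. That is, the curve $X=X_0(\phi)$ lies in $U$, where
\be \label{root}
\rho(\phi,X_0)=0,\qquad X_0=-\tfrac12u(\phi)^2 .
\ee
We call it the BPS curve. By (\ref{hyp}), $\rho$ has the sign of $X-X_0$. The potential $V=\rho(\phi,0)$ is therefore non-negative, and its zeros (the vacua) are those of $u$. If $X_0\le0$ exists and all vacua have $V''>0$, a smooth $u$ exists automatically. The Bogomolny function is defined by
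\be \label{W}
W'(\phi)=u\,L_X(\phi,X_0) .
\ee
Scalar waves have the characteristic form $L_Xk^2+L_{XX}(k\cdot\pa\phi)^2$, and we call $L$ {\em causal} if $L_{XX}\ge0$ on $U$.

The following two functions will govern the fermion:
\be \label{AB}
A=L^2+2Xw^2,\qquad B=2L_X(XL_X-L)-w^2 .
\ee
For any function $w(\phi)$ they satisfy
\be \label{ABid}
A+2XB=\rho^2,\qquad B_X=2\rho L_{XX}.
\ee
For the rest of this subsection let $w=W'$, so that (\ref{main}) reads $B\ge0$. On the BPS curve $L=2X_0L_X$, hence $B=u^2L_X^2-w^2=0$, and
\be \label{Bint}
B(\phi,X)=2\int_{X_0}^X\rho(\phi,s)\,L_{XX}(\phi,s)\,ds .
\ee
Since $\rho$ has the sign of $X-X_0$, {\em every causal theory satisfies} (\ref{main}).

Eqs. (\ref{ABid}) and (\ref{Bint}) also show that $\bar A=A/(X-X_0)^2$ and $\bar B=B/(X-X_0)^2$ are smooth on $U$, with
\be \label{onBPS}
\bar A=\rho_XL_X,\qquad \bar B=\rho_XL_{XX}\qquad\mbox{at } X=X_0 .
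\ee
In particular, (\ref{main}) requires $L_{XX}\ge0$ on the BPS curve.

Finally, we need
\be \label{Apos}
\bar A>0\qquad\mbox{for } X\le0 .
\ee
To see this, consider the static energy density $h(q)=-L(\phi,-q^2/2)$ at fixed $\phi$. It is even, and it is strictly convex because $h_{qq}=\rho_X$. Its tangents at $q=\pm u$ are the lines $\pm wq$. Hence $A=(h-wq)(h+wq)$ is positive for $q\ne\pm u$. The points $q=\pm u$ are covered by (\ref{onBPS}).

\subsection{Restrictions on all supersymmetric extensions}

By an {\em extension} of $L$ we mean a local, Poincar\'e invariant action for $\phi$ and $\psi$, with auxiliary fields eliminated, which has the following three properties.
\begin{itemize}
\item[(i)] The bosonic Lagrangian is $L$, and the linearized fermion equation is of first order. Up to a total derivative this means
\be \label{ext}
{\cal L}=L+\tfrac i2\psi\cD\psi+O(\psi^4),\qquad
\cD=K^\mu\pa_\mu+\tfrac12(\pa_\mu K^\mu)+mC .
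\ee
The real symmetric matrices $K^\mu$ are smooth functions of the admissible $(\phi,\pa\phi)$. The smooth function $m$ may also depend on higher derivatives.
\item[(ii)] The action is invariant under $\delta\phi=i\xi\psi+O(\psi^3)$, $\delta\psi=-N\xi+O(\psi^2)$, where $N$ is given by (\ref{N}) with some smooth function $F=F(\phi,X)$.
\item[(iii)] At least one vacuum $\phi_v$ is supersymmetric, i.e., $F(\phi_v,0)=0$.
\end{itemize}
No superspace formulation is assumed. We call an extension {\em ghost-free} if $n_\mu K^\mu$ is positive definite for all admissible $(\phi,\pa\phi)$ and all future-directed timelike $n$. Indeed, the canonical anticommutator on a plane with unit normal $n$ is $(n_\mu K^\mu)^{-1}$ times a delta function, so a negative eigenvalue signals negative norm. In a ghost-free extension, $\cD$ is symmetric hyperbolic with respect to every spacelike plane, so the fermion propagates within the light cone.

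Consider now an arbitrary extension. At first order in $\psi$, the variation of the action is $i\int\psi\,(\cE\xi-\cD(N\xi))$. Invariance therefore requires
\be \label{ward}
\cD N=\cE\,1
\ee
for every configuration $\phi$. We multiply by $N^{\rm T}$ from the left and add the transposed equation. The term with $m$ cancels, and $M^\mu=N^{\rm T}K^\mu N$ obeys
\be
\pa_\mu M^\mu=\cE\,(N+N^{\rm T})=2\,\pa_\mu T^{\mu a}\,\Gamma_a .
\ee
Thus $c^\mu=M^\mu-2T^{\mu a}\Gamma_a$, which is a function of $\phi$ and $p_\nu=\pa_\nu\phi$, is identically conserved.

The terms in $\pa_\mu c^\mu$ with second derivatives of $\phi$ give $\pa c^\mu/\pa p_\nu+\pa c^\nu/\pa p_\mu=0$. This is the flat Killing equation on the star-shaped set of admissible $p$. Hence
\be \label{killing}
c^\mu=a^\mu(\phi)+b^{\mu\nu}(\phi)\,p_\nu,\qquad b^{\mu\nu}=-b^{\nu\mu},
\ee
with symmetric matrices $a^\mu$ and $b^{\mu\nu}$. The remaining terms show that $a^\mu$ is constant. In the supersymmetric vacuum $N=0$ and $T^{\mu\nu}=0$, so $a^\mu=0$. Lorentz covariance makes $b^{\mu\nu}$ proportional to $\ve^{\mu a\nu}\Gamma_a$. This is also true in 1+1 dimensions, where only multiples of $\Gamma_2$ are boost invariant. We conclude that
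\be \label{M}
N^{\rm T}K^\mu N=M^\mu=2\left(T^{\mu a}+w\,\ve^{\mu a\nu}\pa_\nu\phi\right)\Gamma_a
\ee
for some function $w(\phi)$, which is still to be determined.

We contract (\ref{M}) with a covector $k$ and take the determinant, using (\ref{gamma}). The vector $\ve^{\mu a\nu}k_\mu p_\nu$ is orthogonal to $k$ and $p$, and its square is $2Xk^2-(k\cdot p)^2$. With $A$ and $B$ as in (\ref{AB}), the result is
\be \label{det}
\Delta^2\det(k_\mu K^\mu)=4\left(A\,k^2+B\,(k\cdot p)^2\right).
\ee

Next we show that the smoothness of $K^\mu$ fixes $w$. Suppose that $\Delta(\phi,X)=0$, and choose $p\ne0$ with $p^2=2X$. The right-hand side of (\ref{det}) then vanishes for all $k$. The form $k^2$ has rank at least two and $(k\cdot p)^2$ has rank one, so $A=B=0$. By (\ref{ABid}), $\rho=0$. Hence $\Delta$ can vanish only on the BPS curve.

The complement of this curve in $U$ has two connected components, $X>X_0$ and $X<X_0$. On the first one $\Delta>0$, because it contains points with $X>0$. On the second one $\Delta<0$, because (iii) gives $\Delta(\phi_v,X)=2X+O(X^2)$. It follows that $\Delta$ vanishes along the {\em whole} BPS curve. There we have $F^2=u^2$, and $B=0$ gives $w^2=u^2L_X^2$.

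The function $F(\phi,X_0)$ is thus a smooth root of the kink equation, and we choose the sign of $u$ so that $u=F(\phi,X_0)$. For a static field with $\phi_x=u$, Eq. (\ref{Nstatic}) implies $M^0_{22}=0$. By (\ref{M}) this is $wu=-L=u^2L_X$, which fixes the sign of $w$. We obtain
\be \label{wfixed}
w=W' .
\ee

Let us collect the consequences. In every extension the kinks preserve one supercharge, and the superpotential is the Bogomolny function. The freedom to choose $W$ in \cite{queiruga} is therefore lost once (i)--(iii) are imposed. Further, (\ref{ward}) gives $N^{\rm T}\cD(N\lambda)=M^\mu\pa_\mu\lambda+\cE N^{\rm T}\lambda$. On a solution of the scalar equation, and away from the BPS curve, {\em all extensions with the same root $u$ have the same linearized fermion equation},
\be \label{universal}
\left(T^{\mu a}+\ve^{\mu a\nu}\pa_\nu W\right)\Gamma_a\,\pa_\mu\lambda=0,\qquad \psi=N\lambda .
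\ee
On a homogeneous background its squared propagation speed is $(L^2+\dot W^2)/\rho^2$, which has the known goldstino form \cite{ls,bcd}.

The necessity of (\ref{main}) now follows. Suppose that $B<0$ at some point of $U$. Choose $p\neq0$ with $p^2=2X$, and a future-directed null $n$ with $n\cdot p\ne0$. The right-hand side of (\ref{det}) is negative for $k=n$, and therefore also for nearby timelike covectors. For these, $n_\mu K^\mu$ has a negative eigenvalue, so {\em no extension is ghost-free}.

We remark that it does not help to let $K^\mu$ depend on derivatives of $\phi$ up to some order $j\ge2$, if positivity is required for all configurations. Let $\delta_k$ be the derivative with respect to the $j$-th derivatives of $\phi$ in the direction $k_{\mu_1}\cdots k_{\mu_j}$. Conservation of $c^\mu$ gives $k_\mu\delta_kc^\mu=0$ for all $k$, hence $(k-l)_\mu\delta_k\delta_lc^\mu=0$ for all $k,l$. Letting $l$ approach $k$ from an arbitrary direction, we get $\delta_k^2c^\mu=0$. So $n_\mu M^\mu$ is affine along these lines and, being positive semi-definite, is constant along them. These directions span the symmetric tensors, so $M^\mu$ does not depend on the $j$-th derivatives. By induction it depends only on $(\phi,\pa\phi)$, and the argument above applies.

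\subsection{A ghost-free extension}

To prove sufficiency we use the action
\be \label{action}
S=\int d^dx\,\Big[\,i\Psi_1\Psi_2\;g\big(\Phi,\tfrac12\pa_\mu\Phi\pa^\mu\Phi,\cF\big)-W(\Phi)\Big],\qquad d=2,3,
\ee
where
\be
g(\phi,X,F)=\frac{L(\phi,X)-L(\phi,-F^2/2)}{2X+F^2}
=\frac12\int_0^1L_X\big(\phi,\,sX-\tfrac12(1-s)F^2\big)\,ds .
\ee
The second expression shows that $g$ is smooth, also at $\Delta=0$. By (\ref{product}) and (\ref{block}), the bosonic part of the Lagrangian is
\be \label{bos}
{\cal L}_{\rm bos}=L(\phi,X)+h(F)-wF ,
\ee
with $w=W'$ and with $h$ as in Section 3.A. We saw there that $h(F)-wF$ is strictly convex and attains its minimum, zero, at $F=u$. The auxiliary field therefore has a single branch, and its elimination leaves exactly $L$. In the presence of fermions, its equation is solved by iteration in the number of fermions (cf. \cite{queiruga}). This gives $F=u+O(\psi^2)$, and the correction enters the action only at order $\psi^4$.

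For the quadratic terms we use (\ref{product}) with $Z=g$ and
\be
\chi_Z=g_\phi\psi+g_X\,\pa^\mu\phi\,\pa_\mu\psi+g_F\,\Gamma^\mu C\pa_\mu\psi .
\ee
At this order, $y[Z]$ and $[W]$ contribute only to $m$. The other terms contain at most one derivative of $\psi$, and they give
\be
K^\mu=2\left((g+Fg_F)\,\eta^{\mu a}+g_X\,\pa^\mu\phi\,\pa^a\phi+g_F\,\ve^{\mu\nu a}\pa_\nu\phi\right)\tilde\Gamma_a\Big|_{F=u}.
\ee
Thus (\ref{action}) is an extension in the sense of Section 3.B, with $F=u$ and $\Delta=2(X-X_0)$. Eq. (\ref{det}) becomes
\be \label{detK}
\det(k_\mu K^\mu)=\bar A\,k^2+\bar B\,(k\cdot\pa\phi)^2 .
\ee
By continuity this also holds on the BPS curve. There, by (\ref{onBPS}), the fermion has the same characteristic cone as the scalar.

Now assume (\ref{main}), i.e., $\bar B\ge0$, and let $n$ be a future-directed unit timelike covector. For $X\le0$, Eq. (\ref{Apos}) gives $\det(n_\mu K^\mu)\ge\bar A>0$. For $X>0$ we have $(n\cdot\pa\phi)^2\ge2X$, and therefore
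\be
\det(n_\mu K^\mu)\ \ge\ \bar A+2X\bar B=\frac{\rho^2}{(X-X_0)^2}\ >\ 0 .
\ee
The set of all $(\phi,\pa\phi,n)$ is connected, so $n_\mu K^\mu$ has the same signature everywhere. On a homogeneous background with $\dot\phi\ne0$, the matrix $N$ is invertible and $N^{\rm T}K^0N=2\rho\,1$ is positive. Hence {\em the extension (\ref{action}) is ghost-free whenever (\ref{main}) holds}.

\subsection{Examples}

One of the two examples of \cite{aqs} is
\be
L=X+\alpha X^2-\tfrac12u^2+\tfrac34\alpha u^4,\qquad u=1-\phi^2 ,
\ee
with the kink $\phi=\tanh x$. (The last term has the opposite sign in \cite{aqs}; the sign used here is the one required by (\ref{root}).) We take $\alpha<1/3$ and the domain $1+6\alpha X>0$, $3\alpha u^2<1$, which contains the kink. Then $W'=u-\alpha u^3$ and
\be
B=2\alpha\,(X-X_0)^2\,(1+2\alpha X+4\alpha X_0).
\ee
The last factor is $\rho_X$ evaluated at $(X+2X_0)/3$, so it is positive. A ghost-free extension exists precisely for $\alpha\ge0$.

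A non-polynomial causal example is the Dirac--Born--Infeld theory
\be
L=\tau(\phi)\left(1-\sqrt{(1+u^2)(1-2X)}\right),\qquad \tau>0,\quad X<\tfrac12 .
\ee
Here $W'=\tau u$, $A=\tau^2(\sqrt{1+u^2}-\sqrt{1-2X})^2$ and $B=A/(1-2X)$. Since $L_{XX}/L_X=1/(1-2X)$, fermion and scalar share their characteristic cone in every background.

Next, consider $L=\sum_j\alpha_jX^j-V$ with only odd powers, $\alpha_1>0$, all $\alpha_j\ge0$, and at least one non-linear term. These models have positive energy, obey the null energy condition, and have BPS kinks \cite{aqsw1,aqsw2}. However, $L_{XX}<0$ for $X<0$, so $B<0$ next to the kink by (\ref{onBPS}). None of their extensions is ghost-free. The superluminal scalar waves on the kink are always accompanied by a fermion with negative norm in some Lorentz frames.

The other example of \cite{aqs}, the compacton model $L=X|X|-V$, violates our assumptions at $X=0$. The necessity argument still applies near an interior point of the compacton, if we replace (iii) by the requirement that the compacton preserves one supercharge. Lorentz covariance restricts the constant in (\ref{killing}) to $a^\mu=c_1\Gamma^\mu+c_2\,\ve^{\mu a2}\Gamma_a$, with $c_2=0$ in 2+1 dimensions. On the compacton, $M^1=a^1=c_1\sigma_1-c_2$. This matrix must annihilate the kernel of (\ref{Nstatic}), so $c_1=c_2=0$. Then (\ref{det}) holds, and $\Delta=0$ gives $B=0$ at $X=X_0$. Since $L_{XX}=-2$, Eq. (\ref{Bint}) gives $B<0$ nearby, and no such extension is ghost-free.

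\section{All orders in the fermion}

The quartic terms of (\ref{action}) contain products like $\psi_1\psi_2\dot\psi_1\dot\psi_2$, so one may suspect additional degrees of freedom \cite{ksy}. We show in two ways that there are none if $L$ is causal.

\subsection{The initial value problem}

As is customary in classical supergravity \cite{cb}, let the fields take values in a Grassmann algebra with any finite number of generators, and expand them by degree. At degree zero we have $F^{(0)}=u(\phi^{(0)})$ and the equation $\cE=0$ for $\phi^{(0)}$. At degree $j>0$, the components of degree $j$ enter only through the equations linearized about this bosonic solution. All other terms are sources made of components of lower degree and their derivatives.

For odd $j$ the linear operator is $\cD$. For even $j$, note that the quadratic part of $h(F)-wF$ is $\frac12\rho_X(\phi,X_0)(\delta F-u'\delta\phi)^2$. The combination $F^{(j)}-u'\phi^{(j)}$ is therefore determined algebraically, and $\phi^{(j)}$ obeys the linearized K field equation with a source.

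For causal $L$, both differential operators are hyperbolic with respect to all spacelike planes. We may thus apply the standard existence and uniqueness theorem for linear hyperbolic equations, degree by degree. Arbitrary smooth initial values of $(\phi,\dot\phi,\psi)$ determine a unique solution on every time interval on which $\phi^{(0)}$ stays smooth and admissible, and its domain of dependence lies within the light cone. The argument includes vacua and kinks. This completes the proof of the result stated in the Introduction.

\subsection{The action in closed form}

Where the degree zero part of $\Delta$ is non-zero, the equation $\Psi(x,\theta)=0$ has the solution
\be \label{lambda}
\theta=\lambda(x)\equiv N^{-1}\Big(\psi-\frac i\Delta\,\psi_1\psi_2\,\Gamma^\mu C\pa_\mu\psi\Big),
\ee
as follows from (\ref{Psi}) and $\lambda^1\lambda^2=\psi_1\psi_2/\Delta$. For any superfield we write $\hat Y(x)=Y(x,\lambda(x))$. We introduce the Volkov--Akulov frame \cite{va},
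\be
t_a{}^b=i\lambda\Gamma^b\pa_a\lambda,\qquad E_a{}^b=\delta_a^b-t_a{}^b,\qquad \nabla_a=(E^{-1})_a{}^b\,\pa_b ,
\ee
in terms of which the chain rule reads
\be \label{chain}
\nabla_a\hat Y=\widehat{\pa_aY}+\nabla_a\lambda^\alpha\,\widehat{D_\alpha Y}.
\ee

Let $Y$ be an even superfield, and let $\Psi_Y$ and $\cF_Y$ be related to $Y$ as $\Psi$ and $\cF$ are to $\Phi$. Put $f=\widehat{\cF_Y}$. We claim that $\widehat{\Psi_Y}=0$ implies
\be \label{local}
[Y]=f\det E+\ve^{abc}\,t_{ac}\,\pa_b\hat Y+\mbox{total derivative}.
\ee
To prove this, we start from the identity
\be \label{top}
[Y]=\cF_Y-i\theta\Gamma^aC\pa_a\Psi_Y-i\theta^1\theta^2\,\pa^2Y ,
\ee
which follows from (\ref{Psi}) and holds for all $\theta$. We evaluate it at $\theta=\lambda$, with the abbreviations
\be
y_a=\nabla_a\hat Y,\qquad \ell=\lambda^1\lambda^2,\qquad
s_{ab}=\pa_a\lambda\,C\,\pa_b\lambda,\qquad r^c_{ab}=\pa_a\lambda\,\Gamma^c\pa_b\lambda .
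\ee
Here $s_{ab}$ is symmetric and $r^c_{ab}$ is antisymmetric in $a,b$. Eqs. (\ref{chain}) and (\ref{DPsi}) give
\be
\widehat{\pa_aY}=y_a,\qquad
\widehat{\pa_a\Psi_Y}=(\Gamma^by_b-fC)\nabla_a\lambda,\qquad
\widehat{\pa^2Y}=\nabla_ay^a+if\,\nabla_a\lambda\,C\,\nabla^a\lambda .
\ee
We insert this into (\ref{top}) and use (\ref{gamma}). Products of three undifferentiated $\lambda$ vanish, so we find
\be \label{step}
[Y]=f\left(1-t_a{}^a-t_a{}^bt_b{}^a+\ell s_a{}^a\right)-i\nabla_a(\ell y^a)
+\ve^{abc}y_b\left(t_{ac}+t_a{}^dt_{dc}\right).
\ee
The quartic terms are reduced with $\lambda^\alpha\lambda^\beta=\ell\,C_{\alpha\beta}$, which implies
\be
t_{ab}\,t_{cd}=\ell\left(\eta_{bd}\,s_{ac}-\ve_{bde}\,r^e_{ac}\right),\qquad
-i\,t_a{}^b\pa_b\ell=\ell\,r^b_{ab}\equiv v_a .
\ee
The first relation gives $(t_a{}^a)^2+t_a{}^bt_b{}^a=2\ell s_a{}^a$. The coefficient of $f$ in (\ref{step}) is therefore
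\be
1-t_a{}^a+\tfrac12\left((t_a{}^a)^2-t_a{}^bt_b{}^a\right)=\det E .
\ee
The other terms of (\ref{step}) are $-i\pa_a(\ell y^a)+\ve^{abc}t_{ac}\pa_b\hat Y$, together with the three quartic terms
\be
\begin{split}
-i\,t_a{}^b(\pa_b\ell)\,\pa^a\hat Y&=v\cdot\pa\hat Y,\\
\ve^{abc}\,t_b{}^d\,t_{ac}\,\pa_d\hat Y&=-2\,v\cdot\pa\hat Y,\\
\ve^{abc}\,t_a{}^d\,t_{dc}\,\pa_b\hat Y&=v\cdot\pa\hat Y .
\end{split}
\ee
These cancel, which proves (\ref{local}).

We apply (\ref{local}) to the superfield $Y$ in (\ref{action}), and we use $\varphi=\hat\Phi$, $\lambda$ and $\hat\cF$ as new fields. At lowest order in the fermion they equal $\phi$, $N^{-1}\psi$ and $F$, so the change of variables can be inverted by iteration. Since $\hat\Psi=0$, we have $\widehat{\Psi_Y}=0$ and $\hat Y=-W(\varphi)$. The superfield $\cF_Y$ is obtained from $[Y]$ by replacing $(\phi,\psi,F)$ with $(\Phi,\Psi,\cF)$, and every fermionic term of $[Y]$ contains an undifferentiated $\psi$. Hence $f$ is just (\ref{bos}), evaluated on $\varphi$, $\nabla_a\varphi$ and $\hat\cF$. The auxiliary field equation now has the {\em exact} solution $\hat\cF=u(\varphi)$, and the complete action is
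\be \label{closed}
S=\int d^dx\left\{\det E\;L\big(\varphi,\tfrac12\nabla_a\varphi\nabla^a\varphi\big)
+i\,\ve^{\mu a\nu}\,\pa_\nu W(\varphi)\;\lambda\Gamma_a\pa_\mu\lambda\right\}.
\ee
Its part quadratic in $\lambda$ is $\frac i2\lambda M^\mu\pa_\mu\lambda$, which confirms (\ref{M}) and (\ref{wfixed}) independently. The same pattern, a covariantized bosonic Lagrangian plus a Wess--Zumino term, is known from component actions of branes \cite{bks}.

Eq. (\ref{closed}) allows an exact count of the degrees of freedom. Let $n_a$ be the cofactor of $E_0{}^a$. It contains no time derivatives and obeys $n_aE_0{}^a=\det E$ and $n_aE_i{}^a=0$ for spatial $i$. Let $p_a$ be subject to $E_i{}^ap_a=\pa_i\varphi$. This leaves one free function, whose variation is $\delta p_a\propto n_a$. Regarding $L$ as a function of $\varphi$ and $p$, consider
\be \label{firstorder}
{\cal L}_1=\det E\;L(\varphi,p)+\pi\,(\dot\varphi-E_0{}^ap_a),\qquad \pi=n_a\frac{\pa L}{\pa p_a}.
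\ee
Variation of the free function gives
\be
n_an_b\frac{\pa^2L}{\pa p_a\pa p_b}\,\left(\dot\varphi-E_0{}^cp_c\right)=0 .
\ee
At degree zero the first factor is $L_X+L_{XX}p_0^2$, which is positive for causal $L$. Thus $p_a=\nabla_a\varphi$, and ${\cal L}_1$ is equivalent to the first term of (\ref{closed}). For the same reason we may use $\pi$ itself as the free function. Both (\ref{firstorder}) and the Wess--Zumino term are at most linear in the velocities $\dot\varphi$ and $\dot\lambda$. The resulting symplectic form is non-degenerate, because at $\lambda=0$ it consists of the canonical pair $(\varphi,\pi)$ and the positive matrix $M^0$. The phase space is therefore exactly $(\varphi,\pi,\lambda)$, as in the standard theory.

\section{Supercurrent and central charge}

We return to the variable $\psi$, which is regular on kinks, and consider (\ref{action}) for a causal theory in 1+1 dimensions. For a position-dependent parameter, Eq. (\ref{ward}) gives $\delta S=-i\int\psi K^\mu N\pa_\mu\xi$ at first order in $\psi$. The supercurrent and the supercharges are therefore
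\be
{\cal J}^\mu=N^{\rm T}K^\mu\psi+O(\psi^3),\qquad Q=\int dx\,{\cal J}^0 .
\ee
At $\psi=0$ the canonical bracket is $\{\psi_\alpha(x),\psi_\beta(y)\}=(K^0)^{-1}_{\alpha\beta}\,\delta(x-y)$, and no other bracket contributes to $\{Q,Q\}$. Hence $\{Q,Q\}=\int dx\,M^0$ on bosonic configurations. With $H=\int dx\,T^{00}$ and $P=\int dx\,T^{01}$, Eq. (\ref{M}) gives
\be \label{algebra}
\{Q_\alpha,Q_\beta\}=2\left(H-P\sigma_1+Z\sigma_3\right)_{\alpha\beta},\qquad
Z=W(\phi_+)-W(\phi_-),
\ee
where $\phi_\pm$ are the vacua approached at $x\to\pm\infty$.

The transformations (\ref{susy}) close into translations. With the full $H$ and $P$, the difference $\{Q,Q\}-2(H-P\sigma_1)$ therefore has vanishing brackets with all fields and is constant in each topological sector. Thus (\ref{algebra}) also holds for $\psi\ne0$. This is the Witten--Olive central extension \cite{wo}. It confirms the value found in \cite{aqsw2}, without the assumption made there.

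The positivity of $M^0$ is a local version of the resulting bound,
\be
T^{00}\ \ge\ \sqrt{(T^{01})^2+(\pa_xW)^2}\, ,
\ee
valid for arbitrary time-dependent scalar fields. This explains the meaning of (\ref{main}). It is the dominant energy condition, strengthened by the topological charge density.

Finally, on a kink $\phi_x=u$, Eqs. (\ref{ward}) and (\ref{Nstatic}) give the normalizable zero mode $\psi\propto(0,\phi_x)$. There is no other. Indeed, (\ref{detK}) and (\ref{onBPS}) give $\det K^1=-\rho_X^2\ne0$, so the static equation has two independent solutions. For any two solutions $\psi$ and $\chi$, the product $\psi K^1\chi$ is independent of $x$. If all solutions were square integrable, all these constants would vanish, because $K^1$ is bounded. This would contradict $\det K^1\ne0$.

\section{Summary}

We found the condition under which a hyperbolic K field theory with a smooth kink equation has a ghost-free supersymmetric extension in 1+1 or 2+1 dimensions. Supersymmetry expresses the kinetic term of the fermion through the energy-momentum tensor and one function of $\phi$. Regularity identifies this function with the Bogomolny function, and positivity then reduces to the inequality (\ref{main}). By (\ref{Bint}), every causal theory satisfies it.

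For causal theories, the extension (\ref{action}) has all the features of the standard supersymmetric kink which are absent in \cite{aqs}. Its bosonic Lagrangian is the original one, its linearized fermion equation is of first order, it has no ghosts, and its algebra has a central charge. Compared with \cite{aqsw1,aqsw2,queiruga}, we control the propagation of the fermion to all orders, and we can decide when no extension has a fermion of positive norm.

Our analysis is classical. The negative results concern extensions with the properties (i)--(iii), so they do not cover additional propagating fields, higher order fermion equations, or vacua which all break supersymmetry. The method relies on $N$ being a square matrix. This is no longer the case for several superfields, as in the baby Skyrme model. It is again the case for one chiral superfield in 3+1 dimensions, but there the second real scalar has to be causal as well. We leave both problems open.

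\end{document}
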